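\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{example}[theorem]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\par\medskip}
\def\M{{\cal M}}
\def\oM{\overline{\cal M}}
\def\B{{\cal B}}
\def\W{{\cal W}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\one{{\bf 1}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\phi{\varphi}
\def\End{\operatorname{End}}

\title{\bf Symmetry Types of Topological Recursion Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

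\begin{abstract}
We determine, for all $g\ge 2$ and all $n$, which irreducible representations of the symmetric group occur in the tautological ring of $\oM_{g,n}$ modulo tautological boundary classes, and which Specht polynomials in descendants satisfy a topological recursion relation. For the Vandermonde determinant there is such a relation exactly when $g<\binom n2+\lfloor n^2/4\rfloor$. The obstructions are given by Wronskians of double ramification cycles. We also show that the lowest degree of a polynomial in descendants which vanishes on some $\M_{g,n}$ is $\lfloor g/2\rfloor+1$, settling a question raised by Ionel.
\end{abstract}

\bigskip

The tautological ring $R^*(\oM_{g,n})$ is the subring of the rational Chow ring spanned by the classes $\iota_{\Gamma*}(m)$, where $\iota_\Gamma$ is the attaching map of a stable graph $\Gamma$ and $m$ is a monomial in the descendants $\psi_i$ and the classes $\kappa_a=\pi_*\psi_{n+1}^{a+1}$ of the vertices. The graphs with at least one edge span the ideal $\B_{g,n}$ of {\em tautological boundary classes}. A polynomial in $\psi$ and $\kappa$ classes satisfies a {\em topological recursion relation} (TRR) if it lies in $\B_{g,n}$, that is, if it vanishes in
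\[
T_{g,n}=R^*(\oM_{g,n})/\B_{g,n}.
\]
Such a polynomial vanishes on $\M_{g,n}$, and it gives a universal equation for Gromov-Witten invariants.

Extending a theorem of Looijenga \cite{l}, Ionel \cite{i} proved that all monomials of degree at least $g$ vanish in the cohomology of $\M_{g,n}$, a form of Getzler's conjecture \cite{g}. Faber and Pandharipande \cite{fp1} showed that they satisfy TRR's; see also \cite{gv,cjwz,jw}. Ionel observed that $g$ is the best possible bound for monomials in descendants, and predicted that in large genus some polynomials in descendants of lower degree also vanish. The 3-spin relations \cite{ppz,j} now supply many TRR's of degree less than $g$. The difficult half of the problem is to prove that there are no others.

In this paper we solve the problem for the symmetry types of relations. Let $\mu$ be a partition of $n$, and $V_\mu$ the corresponding irreducible representation of $S_n$. Fill the diagram of $\mu$ with $1,\dots,n$, and let $C$ run over its columns. The {\em Specht polynomial}
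\[
\Delta_\mu=\prod_C\ \prod_{i<j\ {\rm in}\ C}(\psi_j-\psi_i)
\]
generates the copy of $V_\mu$ of lowest degree in $\Q[\psi_1,\dots,\psi_n]$. Set
\[
\gamma(\mu)=\sum_C\gamma_{|C|},\qquad
\gamma_N=\sum_{j=0}^{N-1}\Big\lceil \frac{3j}2\Big\rceil=\binom N2+\Big\lfloor \frac{N^2}4\Big\rfloor ,
\]
so that $\gamma_1,\gamma_2,\ldots=0,2,5,10,16,24,\dots$

\begin{theorem}\label{T.main}
For $g\ge 2$ and any partition $\mu$ of $n\ge 1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $g\ge\gamma(\mu)$;
\item[(ii)] $\Delta_\mu$ does not satisfy a TRR on $\oM_{g,n}$;
\item[(iii)] $V_\mu$ occurs in $T_{g,n}$.
\end{enumerate}
The same holds with cohomology in place of the Chow ring.
\end{theorem}

So below genus $\gamma(\mu)$ every polynomial in $\psi$ and $\kappa$ classes of symmetry type $\mu$, whatever its degree, satisfies a TRR. From genus $\gamma(\mu)$ on, even the simplest one does not. In particular the largest number of rows of a constituent of $T_{g,n}$, as $n$ varies, is $\sqrt{4g/3}+O(1)$. The shapes with two rows give half of the answer to Ionel's question.

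\begin{theorem}\label{T.first}
Let $g\ge2$. No nonzero polynomial in descendants of degree at most $g/2$ vanishes in $H^*(\M_{g,n},\Q)$. For every $d>g/2$, the product
\[
(\psi_1-\psi_2)(\psi_3-\psi_4)\cdots(\psi_{2d-1}-\psi_{2d})
\]
satisfies a TRR on $\oM_{g,2d}$.
\end{theorem}

The implication (iii)$\Rightarrow$(i) in Theorem \ref{T.main} is deduced from the 3-spin relations. The main work is in (i)$\Rightarrow$(ii). For this we need a homology class which is orthogonal to $\B_{g,n}$ but not to $\Delta_\mu$. The standard candidates, used in \cite{fa,i,bsz}, are products of $\la_g\la_{g-1}$ with $\psi$ and $\kappa$ classes. They suffice for Theorem \ref{T.first} but not for Theorem \ref{T.main}: they miss the Vandermonde determinant in $n$ variables until the genus is about $n^2$, whereas $\gamma_n$ is about $3n^2/4$ (Remark \ref{R.hodge}).

In Section 1 we construct new classes. The cycles $\la_g\,{\rm DR}_g(1,-1,0)$, built from the simplest 2-point ramification cycles of \cite{i}, act on the state space of a cohomological field theory by operators which depend on a genus parameter $x$. For a semisimple theory these operators commute, and inserting a descendant acts on their eigenvalues as an integration in $x$. Gluing a loop provides a differentiation. We form a determinant in which half of the rows are integrals and half are derivatives. It vanishes to high order at $x=0$, and its first nonzero coefficient is the required class, in genus exactly $\gamma_n$. In Section 2 we show that semisimple theories are enough to test orthogonality to $\B_{g,n}$, and prove the two theorems.

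\medskip

The recent disproof of Faber's Gorenstein conjecture by Pixton \cite{p} rests on a test class on $\oM_{25}$ which sees more than the multiples of $\la_g\la_{g-1}$. It was found by computer, and according to \cite{p} that search appears to succeed only in degrees at most $(g-1)/2$. Our classes are given in closed form, and in the Vandermonde case they detect degrees asymptotic to $2g/3$. They show that the 3-spin relations, although incomplete in the cohomology of $\oM_{g,n}$ \cite{ckppps}, account for every Specht polynomial and every symmetry type that is missing from $T_{g,n}$.

Two limitations should be stated. We do not prove that the 3-spin relations give all TRR's, and we do not settle the Faber-Zagier conjecture. Moreover, unlike Pixton's class, ours are only shown to be orthogonal to {\em tautological} boundary classes. The vanishing half of Theorem \ref{T.main} passes to $R^*(\M_{g,n})$ unconditionally. The nonvanishing half passes to it if $T_{g,n}\to R^*(\M_{g,n})$ is injective, as conjectured in \cite{fp1}. For the action of $S_n$ on the whole tautological ring of $\oM_{g,n}$, and a bound on the number of rows there, see \cite{fp2}.

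\section{Wronskians of double ramification cycles}

Throughout this section we work in cohomology. For integer weights $a=(a_1,\dots,a_n)$ with sum zero put
\[
\theta(a)=\frac12\sum_i a_i^2\psi_i-\frac12\sum_\delta a_\delta^2\,[\delta],
\qquad
D_g(a)=\la_g\,\frac{\theta(a)^g}{g!}\in H^*(\oM_{g,n}).
\]
Here $\delta$ runs over the boundary divisors of curves with a separating node, and $a_\delta$ is the total weight on one side of the node. On curves of compact type, $\theta(a)$ is the pullback by the Abel-Jacobi map of the symmetric theta divisor trivialized along the zero section, and $\theta(a)^g/g!$ is the double ramification cycle \cite{h,gz}. The $(g+1)$st power of this theta divisor vanishes \cite{dm}. Since $\la_g$ vanishes on the divisor of irreducible nodal curves,
\begin{equation}\label{theta.van}
\la_g\,\theta(a)^{g+1}=0\quad\mbox{on }\oM_{g,n}.
\end{equation}
The class $D_g(a)$ is a homogeneous polynomial of degree $2g$ in $a$, so we may allow rational weights. Its pullback under the map forgetting a point is $D_g(a,0)$. Its pullback to a stratum vanishes unless the dual graph is a tree. For a tree, $\theta$ is additive over the vertices, so by (\ref{theta.van}) the pullback is the product of the classes $D$ of the vertices, with the unique weights at the nodes for which the sum at each vertex is zero. We call this the {\em splitting property}.

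The next two relations are the compact type case of formulas of \cite{bssz}, which go back to Lemma 2.4 of \cite{i}. For a marked point $i$, let $a_\delta^i$ be the total weight on the side of $\delta$ containing $i$. If the other side has genus $h$ and $m$ special points, let $\chi^i_\delta=2h-2+m$.

\begin{lemma}\label{L.rel}
If $j\ne i$ and $a_j=0$, then
\begin{equation}\label{rel.1}
a_i\psi_i\,D_g(a)=\sum_{\delta\ {\rm separating}\ i,j}a^i_\delta\,[\delta]\,D_g(a).
\end{equation}
For arbitrary weights,
\begin{equation}\label{rel.2}
(2g-2+n)\,a_i\psi_i\,D_g(a)=\sum_{\delta}\chi^i_\delta\,a^i_\delta\,[\delta]\,D_g(a).
\end{equation}
\end{lemma}
\pf For (\ref{rel.1}), differentiate (\ref{theta.van}) in the direction which increases $a_i$ and decreases $a_j$ at the same rate. For (\ref{rel.2}), apply (\ref{rel.1}) to the weights $(a,0)$ with $j=n+1$, multiply by $\psi_{n+1}$ and forget the last point. The dilaton equation produces the factors $2g-2+n$ and $\chi_\delta^i$. \qed

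We will pair these classes with cohomological field theories with unit, for which we follow the conventions of \cite[Section 2]{ppz}. Let $V$ be a complex vector space with a symmetric form $\eta$ and an orthonormal basis $(e_p)$. Nonzero numbers $\rho_p$ define a topological field theory $\omega$ with $\omega_{g,n}(e_p,\dots,e_p)=\rho_p^{2g-2+n}$, all mixed values equal to zero, and unit $\one=\sum e_p/\rho_p$. The series $R(z)\in {\rm id}+z\End(V)[[z]]$ with $R(z)R^*(-z)={\rm id}$ form a group which acts on theories with unit \cite{gi,ppz}. By a {\em semisimple theory} we mean $\Omega=R.\omega$, together with this presentation. For $\phi\in V[z]$ write
\[
\phi^p(z)=\eta\big(R^{-1}(z)\phi(z),e_p\big)=\sum_{j\ge0}\phi^p_j\,z^j .
\]
The class $\Omega_{g,n}(v_1,\dots,v_n)$ is a sum over stable graphs whose vertices are colored by the indices $p$. A vertex of color $p$ and type $(h,m)$ carries
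\begin{equation}\label{vertex}
\omega^p_{h,m}=\rho_p^{2h-2+m}\exp\Big(\sum_{i\ge1}t_{p,i}\kappa_i\Big),
\qquad\mbox{where}\quad \sum_{i\ge1} t_{p,i}z^i=-\log\big(\rho_p\one^p(z)\big).
\end{equation}
A leg $i$ at this vertex carries $v_i^p(\psi_i)$. An edge carries a power series in its two descendants which depends only on $R$ and on the colors of its ends. Each $\omega^p$ pulls back to a product under the attaching maps.

\begin{defn}\label{D.univ}
A {\em universal tensor} of genus $g$ is a rule which assigns to every theory $\Omega$ with unit the multilinear form $\int_\alpha\Omega_{g,n}$, for a fixed tautological class $\alpha\in H_*(\oM_{g,n},\Q)$. A series $\sum_j X_jx^j$ has {\em weight} $w$ if each $X_j$ is universal of genus $j+w$.
\end{defn}

Using $\eta$ we regard a form with $n+2$ arguments as an $\End(V)$-valued form with $n$ arguments. We also admit $\eta$ itself, that is, the identity operator, in genus $0$. By the axioms of a field theory, contracting two universal tensors gives a universal tensor and adds the genera. Contracting two arguments of a single tensor raises the genus by one. Inserting $\one$ preserves the genus, as long as the result is stable. On the classes $\alpha$ these operations are pushforwards by attaching and forgetful maps.

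For $\phi\in V[z]$ define $M_\phi\in\End(V)[[x]]$ by
\begin{equation}\label{def.M}
\eta(M_\phi v,w)=\sum_{g\ge0}x^g\int_{\oM_{g,3}}D_g(1,-1,0)\;\Omega_{g,3}\big(v,w,\phi(\psi_3)\big).
\end{equation}
These operators are the quadratic parts of the Hamiltonians of Buryak's double ramification hierarchy \cite{b}. For each $a\ge0$ the series $v\mapsto M_{z^av}$ has weight $0$. We have $M_\one={\rm id}$, because for $\phi=\one$ and $g\ge1$ the integrand is pulled back from $\oM_{g,2}$.

To compute $M_\phi$ for a semisimple theory we begin with a single vertex. Fix a color $p$, which we omit from the notation when possible, and write $x=k^2$. Let
\[
u=\sum_{g\ge1}x^g\int_{\oM_{g,2}}D_g(1,-1)\,\omega^p_{g,2},\qquad
m^{a,b,c}=\sum_{g\ge0}x^g\int_{\oM_{g,3}}D_g(1,-1,0)\,\psi_1^a\psi_2^b\psi_3^c\,\omega^p_{g,3},
\]
and put
\[
E=\frac{d}{dk}(ku),\qquad K_c=k\,m^{0,0,c}.
\]

\begin{lemma}\label{L.vertex}
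(a) There are series $s_a\in\C[[x]]$, with $s_0=1$ and $s_a(0)=0$ for $a>0$, such that $m^{a,b,c}=s_as_b\,m^{0,0,c}$.

(b) We have $E=\rho_p^2x/8+O(x^2)$, $\ K_0=\rho_pk+O(k^3)$, and
\begin{equation}\label{ode}
\frac{dK_{c+1}}{dE}=K_c .
\end{equation}
\end{lemma}
\pf (a) Take the weights $(1,-1,0)$, $i=1$ and $j=3$ in (\ref{rel.1}). The divisors that contribute are those with point $1$ alone on one side. The splitting property then gives $m^{a,b,c}=s_a\,m^{0,b,c}$ for $a\ge1$, where
\[
s_a=\sum_{h\ge1}x^h\int_{\oM_{h,2}}D_h(1,-1)\,\psi_1^{a-1}\omega^p_{h,2}.
\]
The same argument applies to point $2$.

(b) Let $u_h$ and $m_{c,g}$ denote the coefficients of $u$ and $m^{0,0,c}$. Then $m_{0,0}=\rho_p$ and $u_1=\rho_p^2\int_{\oM_{1,2}}\la_1(\psi_1+\psi_2)/2=\rho_p^2/24$, which gives the two leading terms.

Now use (\ref{rel.2}) with weights $(1,-1-\ep,\ep)$ and $i=3$, modulo $\ep^2$. Sort the divisors by the genus $h$ and the set $S$ of marked points on the side which does not contain $3$.
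\begin{itemize}
\item If $S=\emptyset$ then $a^3_\delta=0$.
\item If $S=\{1,2\}$, the side containing $3$ has positive genus and weights $(\ep,-\ep)$, so the term is $O(\ep^2)$.
\item If $S=\{1\}$ then $\chi_\delta^3a_\delta^3=-2h$, and the genus $h$ side carries $D_h(1,-1)$.
\item If $S=\{2\}$ then $\chi_\delta^3a_\delta^3=2h(1+\ep)$, and the genus $h$ side carries $(1+\ep)^{2h}D_h(1,-1)$.
\end{itemize}
In both of the last two cases the other side carries $D_{g-h}(1,-1-\ep,\ep)$. So after multiplying by $\psi_3^c\,\omega^p_{g,3}$ and integrating, these two cases combine with the factor $2h((1+\ep)^{2h+1}-1)u_h$. The coefficient of $\ep$ reads
\[
(2g+1)\,m_{c+1,g}=\sum_{h\ge1}2h(2h+1)\,u_h\,m_{c,g-h}.
\]
This says that $dK_{c+1}/dk=K_c\,dE/dk$. \qed

Choose the square root $E^{1/2}=\rho_pk/\sqrt8+O(k^3)$. Every $K_c$ vanishes at $k=0$, so (\ref{ode}) gives
\begin{equation}\label{K.lead}
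K_c=\beta_c\,E^{c+1/2}\big(1+O(E)\big),\qquad \beta_c=\sqrt8\;\Gamma(\tfrac32)/\Gamma(c+\tfrac32).
\end{equation}
For $\phi\in V[z]$ set $K^p(\phi)=\sum_c\phi^p_cK_c$, with the $K_c$ of color $p$. Then
\begin{equation}\label{K.phi}
\frac{d}{dE}K^p(z\phi)=K^p(\phi),\qquad K^p(\one)=k+O(k^3).
\end{equation}

\begin{prop}\label{P.diag}
For a semisimple theory there are operators $P_p\in\End(V)[[x]]$, independent of $\phi$, with $P_pP_q=\delta_{pq}P_p$ and $\sum P_p={\rm id}$, such that
\[
M_\phi=\sum_p\frac{K^p(\phi)}{K^p(\one)}\;P_p .
\]
The constant term $P_p(0)$ is the orthogonal projection onto $\C e_p$.
\end{prop}
\pf Insert the graph sum for $\Omega_{g,3}$ in (\ref{def.M}) and use the splitting property. Only trees contribute, and a vertex all of whose weights vanish must have genus $0$. A leaf of the tree which is not on the path from leg $1$ to leg $2$ would be such a vertex, with at most two special points. This contradicts stability. So the graph is a chain from leg $1$ to leg $2$, and leg $3$ sits on one of its vertices.

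Fix the color $p$ of that vertex. The rest of the graph consists of a chain on its left and a chain on its right, possibly empty, and these can be chosen independently. Summing over them places on the vertex a factor $\sum_{a,b} L_a(v)L'_b(w)\psi_1^a\psi_2^b$, where $L_a,L'_b\in V^*[[x]]$ do not depend on $\phi$. By Lemma \ref{L.vertex}(a),
\[
\eta(M_\phi v,w)=\sum_p\frac{K^p(\phi)}k\;\ell_p(v)\,\ell'_p(w),
\qquad \ell_p=\sum_a s_aL_a,\quad \ell'_p=\sum_b s_bL'_b.
\]
The other vertices of the chain have positive genus, so $\ell_p\equiv\ell'_p\equiv\eta(\cdot,e_p)$ modulo $x$. Define $P_p$ by $\eta(P_pv,w)=k^{-1}K^p(\one)\,\ell_p(v)\ell'_p(w)$. Then $M_\phi$ has the stated form, and $\sum P_p=M_\one={\rm id}$. Finally, if $\dim V$ operators of rank one add up to the identity, they are mutually orthogonal idempotents. \qed

The derivative of $M_\phi$ in $x$ need not commute with the $P_p$, and the $P_p$ are not universal. However, a multiple of the diagonal part of an operator can be extracted universally. For a basis $(v_a)$ of $V$ let
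\[
G_{ab}=\eta(M_{v_a}M_{v_b}\one,\one)=\eta(v_a,v_b)+O(x).
\]
This series has weight $0$, and so does its inverse $G^{ab}$, as one sees from the geometric series. For $X\in\End(V)[[x]]$ define
\[
\Pi(X)=\sum_{a,b}G^{ab}\,M_{v_a}XM_{v_b},\qquad \xi(X)=\Pi\Big(\frac{dX}{dx}\Big).
\]
The operation $\Pi$ closes one loop, so it raises weights by $1$, and $\xi$ raises them by $2$.

\begin{lemma}\label{L.xi}
For a semisimple theory, put $w_p=\eta(P_p\one,\one)=\rho_p^{-2}+O(x)$. Then for any $f_p\in\C[[x]]$,
\[
\Pi\Big(\sum_p f_pP_p\Big)=\sum_p \frac{f_p}{w_p}\,P_p,\qquad
\xi\Big(\sum_p f_pP_p\Big)=\sum_p \frac1{w_p}\frac{df_p}{dx}\,P_p .
\]
\end{lemma}
\pf Write $M_{v_a}=\sum_pY_{pa}P_p$. Then $G=Y^t\,{\rm diag}(w_p)\,Y$. Hence the square matrix $Y$ is invertible and $YG^{-1}Y^t={\rm diag}(1/w_p)$, so that $\Pi(X)=\sum_pw_p^{-1}P_pXP_p$. It remains to note that $P_p\,(dP_q/dx)\,P_p=0$ for all $p,q$. This follows by differentiating $P_q^2=P_q$ and multiplying by $P_p$ on both sides. \qed

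In particular the constant term $H$ of $\Pi({\rm id})$ is universal of genus $1$, and for a semisimple theory $H=\sum_p\rho_p^2P_p(0)$.

\begin{ex}
Consider $M_{zv}M_w-M_{zw}M_v$. By (\ref{K.lead}) and Proposition \ref{P.diag}, its $p$th eigenvalue is
\[
\rho_p^2E^2\Big(\frac49-\frac4{15}\Big)(v^p_0w^p_1-v^p_1w^p_0)+O(x^3)
=\frac{\rho_p^6}{360}\,(v^p_0w^p_1-v^p_1w^p_0)\,x^2+O(x^3).
\]
The coefficient of $x^2$ is a universal tensor of genus $2$. Its value involves neither the $\kappa$ classes nor the edges of the graph sum. It only records the coefficient of $\psi_2-\psi_1$.
\end{ex}

\noindent In general we have the following.

\begin{theorem}\label{T.wronski}
For each $N\ge1$ there are a universal tensor $W_N(v_1,\dots,v_N)\in\End(V)$ of genus $\gamma_N$ and a constant $c_N\ne0$ such that, for every semisimple theory,
\[
W_N(v_1,\dots,v_N)=c_N\sum_p\rho_p^{2\gamma_N+N}\,
\det\big((v_i)^p_j\big)_{1\le i\le N,\ 0\le j<N}\;P_p(0).
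\]
\end{theorem}
\pf Let $A=\lfloor N/2\rfloor$ and $B=N-1-A$. Checking the two parities of $N$ gives
\[
NA+B(B+1)=\gamma_N .
\]
Let ${\cal D}$ be the determinant of the $N\times N$ matrix whose $i$th column has the entries
\[
M_{z^Av_i},\ \dots,\ M_{zv_i},\ M_{v_i},\ \xi(M_{v_i}),\ \dots,\ \xi^B(M_{v_i}),
\]
the factors in each term being composed in the order of the rows. It has weight $2(1+\dots+B)=B(B+1)$. We define $W_N$ to be the coefficient of $x^{NA}$ in ${\cal D}$. It is universal of genus $\gamma_N$.

For a semisimple theory all the entries are combinations of the $P_p$, so we can compute one eigenvalue at a time, in the field $\C((k))$. Fix $p$, and write $\partial=d/dE$ and $f_i=K^p(z^Av_i)$. By Lemma \ref{L.xi}, $\xi$ acts on the $p$th eigenvalue as $q\,\partial$, where
\[
q=\frac1{w_p}\frac{dE}{dx}=\frac{\rho_p^4}8+O(x).
\]
By (\ref{K.phi}) and Proposition \ref{P.diag}, the $i$th column becomes
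\[
\frac{\partial^jf_i}{K^p(\one)}\quad(0\le j<A),\qquad
(q\,\partial)^b\,\frac{\partial^Af_i}{K^p(\one)}\quad(0\le b\le B).
\]
After triangular row operations, the $p$th eigenvalue of ${\cal D}$ is therefore
\begin{equation}\label{D.eigen}
K^p(\one)^{-N}\;q^{B(B+1)/2}\;{\rm Wr}(f_1,\dots,f_N),
\end{equation}
where ${\rm Wr}$ is the Wronskian with respect to $E$.

Now expand $f_i=\sum_j(v_i)^p_jK_{A+j}$. By (\ref{K.lead}), for $j_1<\dots<j_N$ the Wronskian of $K_{A+j_1},\dots,K_{A+j_N}$ has order $N(A+\frac12)+\sum j_i-\binom N2$ in $E$. Its leading coefficient is a product of $\beta$'s and a Vandermonde determinant, so it is a nonzero absolute constant. The lowest order is attained only by $(0,1,\dots,N-1)$. Hence
\[
{\rm Wr}(f_1,\dots,f_N)=E^{N(A+1/2)}\Big(c\,\det\big((v_i)^p_j\big)+O(E)\Big),
\]
where $c\ne0$ depends only on $N$. Substituting the leading terms of $E^{1/2}$, $q$ and $K^p(\one)$, we find that (\ref{D.eigen}) equals
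\[
c_N\,\rho_p^{\,2NA+N+2B(B+1)}\det\big((v_i)^p_j\big)\;x^{NA}+O(x^{NA+1}).
\]
Since no eigenvalue has terms of lower order, the coefficient of $x^{NA}$ in ${\cal D}$ involves only the constant terms of the $P_p$. \qed

\section{Specht polynomials in descendants}

We first show that the symmetry types with $\gamma(\mu)>g$ do not occur. Let
\[
B_0(z)=\sum_{m\ge0}\frac{(6m)!}{(2m)!\,(3m)!}(-z)^m,\qquad
B_1(z)=\sum_{m\ge0}\frac{1+6m}{1-6m}\,\frac{(6m)!}{(2m)!\,(3m)!}(-z)^m .
\]
The 3-spin relations were proved in cohomology in \cite{ppz} and in the Chow ring in \cite{j}. We only need the following consequence. Assign a number $a_i\in\{0,1\}$ to each marked point. If
\begin{equation}\label{ppz.range}
3d>g-1+\sum a_i\qquad\mbox{and}\qquad d\equiv g-1+\sum a_i \pmod 2,
\end{equation}
then the degree $d$ part of $\prod_iB_{a_i}(\psi_i)$ lies in the ideal generated by the tautological boundary classes and $\kappa_1,\kappa_2,\dots$

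\begin{lemma}\label{L.basis}
For each $j\ge0$ there is a series $f_j=z^j+O(z^{j+1})$ which is a linear combination of the $z^bB_a(z)$ with $3b+a\le\lfloor 3j/2\rfloor$.
\end{lemma}
\pf This is the recursion behind Gauss's continued fraction. Let
\[
F(s,t)=\sum_{m\ge0}\frac{(s)_m(t)_m}{m!}(-432z)^m,
\]
where $(s)_m$ is the rising factorial. Then $F$ is symmetric in $s$ and $t$, and $B_0=F(\frac16,\frac56)$, $B_1=F(\frac76,-\frac16)$. Comparing coefficients gives
\[
F(s+1,t)-F(s,t)=-432\,t\,z\,F(s+1,t+1).
\]
Put $f_j=z^jF(\frac16+\lceil\frac j2\rceil,\frac56+\lfloor\frac j2\rfloor)$. Then $f_0=B_0$, and comparing both $B_0$ and $B_1$ with $F(\frac16,-\frac16)$ shows that $144f_1=B_1-B_0$. For $j\ge1$, the difference $f_j-zf_{j-1}$ is a nonzero multiple of $f_{j+1}$. The lemma follows by induction, since $\lfloor 3(j-1)/2\rfloor+3=\lfloor3(j+1)/2\rfloor$. \qed

\begin{prop}\label{P.van}
If $V_\mu$ occurs in $T_{g,n}$, then $g\ge\gamma(\mu)$.
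\end{prop}
\pf Add a marked point $0$, fixed by $S_n$. The map $y\mapsto\pi_*(\psi_0\,y)$ takes $\B_{g,n+1}$ to $\B_{g,n}$, because $\psi_0$ vanishes on any stratum whose graph loses an edge when the point $0$ is forgotten. It sends $\pi^*y$ to $(2g-2+n)y$. So it induces an equivariant surjection $T_{g,n+1}\to T_{g,n}$, and $V_\mu$ occurs in $T_{g,n+1}$.

Let $d$ be the lowest degree in which it occurs there. Since $\psi_0$ and the $\kappa$ classes are invariant, $V_\mu$ also occurs in the degree $d$ part of $T_{g,n+1}/(\psi_0,\kappa_1,\kappa_2,\dots)$. The dual of this space therefore contains a nonzero linear form $\Lambda$ which is alternating in the points of each column. We regard $\Lambda$ as a form on $\Q[[\psi_1,\dots,\psi_n]]$ which vanishes in all degrees other than $d$.

Let $a_i\in\{0,1\}$ and $b_i\ge0$. We claim that
\begin{equation}\label{Lambda.van}
\Lambda\Big(\prod_{i=1}^n\psi_i^{b_i}B_{a_i}(\psi_i)\Big)=0\qquad\mbox{if}\quad\sum_{i=1}^n(3b_i+a_i)<3d-g .
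\end{equation}
Indeed, in degree $d-\sum b_i$ the inequality in (\ref{ppz.range}) holds for either value of $a_0$. We choose $a_0$ so that the parity condition holds too. The factor $B_{a_0}(\psi_0)$ equals $1$ in the quotient, and (\ref{Lambda.van}) follows.

As $\Lambda\neq0$, there are $j_1,\dots,j_n$ with $\Lambda(\prod f_{j_i}(\psi_i))\ne0$. For reasons of degree $\sum j_i\le d$, while Lemma \ref{L.basis} and (\ref{Lambda.van}) give $\sum\lfloor3j_i/2\rfloor\ge3d-g$. Therefore
\[
g\ \ge\ \sum_i\big(3j_i-\lfloor 3j_i/2\rfloor\big)=\sum_i\lceil3j_i/2\rceil .
\]
Since $\Lambda$ is alternating, the $j_i$ in any one column are distinct. So the right side is at least $\gamma(\mu)$. \qed

For the converse we have to turn Theorem \ref{T.wronski}, which is about field theories, into a statement about boundary classes. The {\em principal part} of a semisimple theory is the contribution of the graph without edges,
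\begin{equation}\label{principal}
\Omega^\circ_{g,n}(v_1,\dots,v_n)=\sum_p\omega^p_{g,n}\prod_iv_i^p(\psi_i).
\end{equation}
We regard it as an element of the ring ${\cal P}_{g,n}$ of {\em formal} complex polynomials in the $\psi_i$ and $\kappa_a$, truncated above degree $3g-3+n$. For $n\ge1$ let
\[
\W_{g,n}\subset H^*(\oM_{g,n},\C)\oplus{\cal P}_{g,n}
\]
be the span of the pairs
\[
\langle v_1,\dots,v_n\rangle=\big(\Omega_{g,n}(v_1,\dots,v_n),\ \Omega^\circ_{g,n}(v_1,\dots,v_n)\big),
\]
taken over all semisimple theories and all vectors.

\begin{lemma}\label{L.span}
The space $\W_{g,n}$ contains $(P,P)$ for every polynomial $P$, and $(\beta,0)$ for every $\beta\in\B_{g,n}$.
\end{lemma}
\pf Let $m\ge1$, and let $r\in\End(V)$ satisfy $r^*=(-1)^{m+1}r$. Replace $R$ by $\exp(\ep rz^m)R$ and differentiate at $\ep=0$. Since $\W_{g,n}$ is a finite dimensional vector space, it contains the derivative of $\langle v_1,\dots,v_n\rangle$. By the infinitesimal form of the action (see \cite{lee,fsz}) together with (\ref{vertex}) and (\ref{principal}), this derivative is
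\begin{equation}\label{variation}
-\sum_i\psi_i^m\,\langle v_1,\dots,rv_i,\dots,v_n\rangle\ +\ S_m(r\one)\ +\ (\beta_r,0).
\end{equation}
Here $S_m(y)$ is linear in $y\in V$. Its first component is $\pi_*\big(\psi_{n+1}^{m+1}\Omega_{g,n+1}(v_1,\dots,v_n,y)\big)$. Its second component is obtained by multiplying the $p$th term of (\ref{principal}) by $z^my^p(z)/\one^p(z)$, with $z^i$ replaced by $\kappa_i$. In particular $S_m(\one)=\kappa_m\langle v_1,\dots,v_n\rangle$. The class $\beta_r$ is a sum over the graphs with one edge, with $\Omega$ at the vertices and weights $1/|{\rm Aut}|$. The edge carries the bivector of $r$ times a polynomial in descendants, and this polynomial is $1$ when $m=1$.

{\em Step 1.} Take the direct sum of $\Omega$ with a topological theory of rank one, with basis vector $e$ and parameter $\rho$. Its unit is $\one+e/\rho$. Given $y\in V$, define $r$ by $re=y$ and $rv=(-1)^{m+1}\eta(y,v)e$ for $v\in V$. Then (\ref{variation}) is a Laurent polynomial in $\rho$, and each of its coefficients lies in $\W_{g,n}$. A vertex which receives $e$ contributes zero unless all its arguments are multiples of $e$, and in that case it contributes a positive power of $\rho$.

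If all the $v_i$ lie in $V$, the coefficient of $\rho^{-1}$ is thus $S_m(y)$. If instead we put $e$ in the $i$th place and take $y=v_i$, $m=1$, the coefficient of $\rho^0$ is $-\psi_i\langle v_1,\dots,v_n\rangle$. So $\W_{g,n}$ contains every $S_m(y)$, and it is closed under multiplication by $\psi$ and $\kappa$ classes. The trivial theory gives the pair $(1,1)$, hence all the pairs $(P,P)$. Moreover, (\ref{variation}) now shows that $(\beta_r,0)\in\W_{g,n}$ for every theory and every $r$. From here on $m=1$.

{\em Step 2.} Apply this to a direct sum $\Omega'\oplus\Omega''$ and to the bivector $v'\otimes v''+v''\otimes v'$, where $v'\in V'$ and $v''\in V''$. Take $v_i\in V'$ for $i$ in a subset $I$, and $v_i\in V''$ otherwise. Then $\beta_r$ is the sum, over $h'+h''=g$, of the pushforwards of
\[
\Omega'_{h',|I|+1}\big((v_i)_{i\in I},v'\big)\times\Omega''_{h'',n-|I|+1}\big((v_i)_{i\notin I},v''\big).
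\]
Multiplying all the $\rho_p$ of $\Omega''$ by $s$ multiplies $\Omega''_{h,l}$ by $s^{2h-2+l}$, and this separates the terms. So $(\beta,0)\in\W_{g,n}$ whenever $\beta$ is obtained by gluing two classes of semisimple theories at a separating node.

{\em Step 3.} For one theory and the bivector $v\otimes w+w\otimes v$, the class $\beta_r$ is the pushforward of $\Omega_{g-1,n+2}(v_1,\dots,v_n,v,w)$ plus terms covered by Step 2. So the same conclusion holds for a nonseparating node.

By Steps 1--3 and induction on the number of edges, the classes of semisimple theories span the tautological cohomology of every $\oM_{h,l}$ with $l\ge1$. Each generator of $\B_{g,n}$ is obtained from such tautological classes by one gluing, so Steps 2 and 3 finish the proof. \qed

\subsection{Proof of Theorem \ref{T.main}}

The polynomial $\Delta_\mu$ generates a copy of $V_\mu$, so (ii) implies (iii). Proposition \ref{P.van} shows that (iii) implies (i). It also does so in cohomology, since the cohomological version of $T_{g,n}$ is a quotient of $T_{g,n}$. It remains to prove that (i) implies (ii), and it is enough to do this in cohomology.

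Assume $g\ge\gamma(\mu)$, and consider
\[
\eta\Big(H^{\,g-\gamma(\mu)}\prod_CW_{|C|}\big((v_i)_{i\in C}\big)\,\one,\ \one\Big).
\]
This is a universal tensor of genus $g$ in $v_1,\dots,v_n$. So it equals $\int_\alpha\Omega_{g,n}(v_1,\dots,v_n)$ for a tautological class $\alpha\in H_*(\oM_{g,n},\Q)$. By Theorem \ref{T.wronski}, for a semisimple theory
\begin{equation}\label{alpha}
\int_\alpha\Omega_{g,n}(v_1,\dots,v_n)=c\sum_p\rho_p^{2g-2+n}\prod_C\det\big((v_i)^p_j\big)_{i\in C,\ 0\le j<|C|},
\end{equation}
where $c=\prod_Cc_{|C|}\ne0$.

Define a linear form $\tau$ on ${\cal P}_{g,n}$ as follows. It vanishes on monomials containing a $\kappa$ class, and for power series $h_i=\sum_jh_{ij}z^j$,
\[
\tau\Big(\prod_ih_i(\psi_i)\Big)=\prod_C\det(h_{ij})_{i\in C,\ 0\le j<|C|}.
\]
By (\ref{principal}), the right side of (\ref{alpha}) is $c\,\tau(\Omega^\circ_{g,n}(v_1,\dots,v_n))$. Thus the linear form $(y,P)\mapsto\int_\alpha y-c\,\tau(P)$ vanishes on $\W_{g,n}$. Lemma \ref{L.span} now gives
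\[
\int_\alpha\beta=0\quad\mbox{for all }\beta\in\B_{g,n},\qquad
\int_\alpha\Delta_\mu=c\,\tau(\Delta_\mu)=c\prod_C|C|!\ \ne\ 0 .
\]
So $\Delta_\mu$ is not cohomologous to a tautological boundary class. \qed

\begin{rem}
The class $\alpha$ is tautological, and the classes of semisimple theories span the tautological cohomology. So for $g\ge\gamma(\mu)$ there is not even a numerical recursion: no $\beta\in\B_{g,n}$ satisfies $\int\Delta_\mu\,\Omega_{g,n}=\int\beta\,\Omega_{g,n}$ for all semisimple theories.
\end{rem}

\subsection{Proof of Theorem \ref{T.first}}

The second assertion is Theorem \ref{T.main} for $\mu=(d,d)$, where $\gamma(\mu)=2d$.

For the first we use Faber's intersection number formula \cite{fa}, proved in \cite{gp,gi} and in \cite{lx}. If $\sum k_i=g-2+m$ and all $k_i\ge1$, then
\begin{equation}\label{faber}
\int_{\oM_{g,m}}\la_g\la_{g-1}\prod_{i=1}^m\psi_i^{k_i}=C_g\,\frac{(2g-3+m)!}{\prod_i(2k_i-1)!!},\qquad C_g\ne0 .
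\end{equation}
By the string equation and induction on $m$, the formula remains true, with $(-1)!!=1$, when one of the $k_i$ is zero.

Suppose that $P=\sum_{|a|=d}c_a\psi^a$ vanishes in $H^*(\M_{g,n})$, where $1\le d\le g/2$. By \cite[8.2.8]{d}, $P$ is a sum of classes pushed forward by the attaching maps of the boundary divisors. Call $b\in{\mathbb Z}^n$ {\em admissible} if all $b_i\ge0$, except that one of them may equal $-1$. For admissible $b$ the class $\la_g\la_{g-1}\prod\psi_i^{b_i+1}$ pulls back to zero on every boundary divisor. Indeed, $\la_g\la_{g-1}$ does so unless the divisor has a rational tail, and a rational tail with $l$ marked points has $l-2$ moduli but receives a monomial of degree at least $l-1$.

Integrate $P$ against this class times $\kappa_e$, where $e=g-2-d-|b|$. When $|b|\le d-2$ we have $e\ge0$, and (\ref{faber}) with $m=n+1$ gives
\begin{equation}\label{test}
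\sum_{|a|=d}c_a\prod_i\frac1{\Gamma(a_i+b_i+\frac32)}=0\qquad\mbox{for all admissible $b$ with }|b|\le d-2 .
\end{equation}

As functions of $t$, the $1/\Gamma(t+s+\frac32)$ with $0\le s\le l$ span the space of all $q(t)/\Gamma(t+l+\frac32)$, where $q$ is a polynomial of degree at most $l$. Similarly, those with $-1\le s\le l-1$ span the space of all $q(t)/\Gamma(t+l+\frac12)$. Write $q_l(t)=t(t-1)\cdots(t-l+1)$. Fix a multi-index $\nu$ with $|\nu|=d-1$ and a marked point $j$. Combining the equations (\ref{test}) with $0\le b_i\le\nu_i$ for $i\ne j$ and $-1\le b_j\le\nu_j-1$, we obtain
\[
\sum_{|a|=d}c_a\,\big(a_j+\nu_j+\tfrac12\big)\prod_i\frac{q_{\nu_i}(a_i)}{\Gamma(a_i+\nu_i+\frac32)}=0 .
\]
The product vanishes unless $a$ is obtained from $\nu$ by adding $1$ to a single entry. When that entry is the $i$th, let $y_i$ denote $c_a$ times the product, which is a nonzero multiple of $c_a$. The equation becomes
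\[
y_j+\big(2\nu_j+\tfrac12\big)\sum_iy_i=0 .
\]
Summing over $j$ shows that $\sum y_i=0$, and then every $y_j$ vanishes. Since $\nu$ was arbitrary, $P=0$. \qed

\begin{rem}\label{R.hodge}
The test classes of the last proof cannot replace those of Section 1. By (\ref{faber}), the integral of $\psi^a$ against $\la_g\la_{g-1}\prod\psi_i^{b_i+1}$ times any polynomial in the $\kappa$ classes is, for fixed $|a|$, a constant multiple of $\prod1/\Gamma(a_i+b_i+\frac32)$. So the Vandermonde determinant, which has degree $d=\binom n2$, integrates to zero unless the $b_i$ are distinct. For admissible $b$ this forces $|b|\ge d-n$. Since $|b|\le g-2-d$, it follows that $g\ge n^2-2n+2$. This bound equals $\gamma_n$ for $n=2,3,4$ and exceeds it for all $n\ge5$. The first case of Theorem \ref{T.main} for the Vandermonde determinant that lies beyond these integrals is in degree $10$ on $\oM_{16,5}$.
\end{rem}

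\end{document}
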